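\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{Exact foldings of shifted nonlocal NLS and MKdV solitons: evolution equations, sharp thresholds and the number of folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pekcan recently folded solutions of the shifted nonlocal nonlinear Schr\"odinger and modified Korteweg-de Vries equations by a prescribed change of the space variable. That work gave a sufficient condition for folding and asked for evolution equations that folded graphs satisfy. We give such equations, with Lax pairs, for all nine shifted reductions, using a folding map generated by a conservation law. For real $N$-solitons of the six equations with a real coefficient we prove criteria that hold at all times and are sharp for every $N$. Folds are governed by the arithmetic mean of the extreme wave numbers, and self-intersections by their geometric mean. Above a third threshold every crest is overturned and the profile always crosses itself. A second folding map turns the same solitons into solutions of shifted nonlocal Wadati--Konno--Ichikawa equations. These have exactly $N$ folds and at least $N$ loops at every time, including during collisions.
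\end{abstract}

\section{Introduction}

Nonlocal integrable equations couple a field to its value at a reflected point. They were introduced by Ablowitz and Musslimani \cite{AM1,AM2}, who later allowed the centre of reflection to be shifted \cite{AM3}. G\"urses and Pekcan \cite{GP} listed the shifted reductions of the coupled nonlinear Schr\"odinger (NLS) system
\begin{equation}\label{NLS}
aq_t=\tfrac12q_{xx}-q^2r,\qquad ar_t=-\tfrac12r_{xx}+r^2q,
\end{equation}
and of the coupled modified Korteweg-de Vries (MKdV) system
\begin{equation}\label{MKdV}
aq_t=-\tfrac14q_{xxx}+\tfrac32qrq_x,\qquad ar_t=-\tfrac14r_{xxx}+\tfrac32qrr_x .
\end{equation}
To treat them together, put $x_*=x_0/2$, $t_*=t_0/2$ and
\[
R(x,t)=\big(x_*+\varepsilon_1(x-x_*),\ t_*+\varepsilon_2(t-t_*)\big),
\]
where $\varepsilon_1,\varepsilon_2=\pm1$ are not both $1$. Let $\mathcal C$ be the identity or complex conjugation, and write $f^\star=\mathcal C(f\circ R)$. The reductions are $r=kq^\star$, with $k\neq0$ real, in the following cases.

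\noindent\textbf{i)} For (\ref{NLS}), $\mathcal Ca=-\varepsilon_2a$. This gives five shifted nonlocal NLS equations.

\noindent\textbf{ii)} For (\ref{MKdV}), $\mathcal Ca=\varepsilon_1\varepsilon_2a$. This gives four shifted nonlocal MKdV equations.

Motivated by the foldons of Tang and Lou \cite{TL}, Pekcan \cite{P} studied the graphs $(X(\xi),t,q(\xi,t))$, where $q$ solves one of these nine equations and $X=c+\xi+\lambda F(\xi)$ is prescribed. Proposition 2.1 of \cite{P} states that the graph is folded if $X_\xi$ changes sign, and one- and two-soliton examples are plotted. These graphs are not claimed to solve an equation, and finding such equations is posed there as a problem. The sign condition also does not decide whether the profile crosses itself.

Multivalued solutions are usually produced by reciprocal transformations \cite{KR}. Lou, Hao and Jia \cite{LHJ} deformed the unreduced system (\ref{NLS}) by means of the density $qr$, and found a folded one-soliton of a deformed KdV equation; see also \cite{CZ}, and \cite{CD} for the related hard rod deformation. Chen, Liu and Zhang \cite{CLZ} showed that the hodograph maps of short pulse models are compatible with nonlocal reductions. Loop solitons of the Wadati--Konno--Ichikawa (WKI) equations \cite{WKI} go back to \cite{KIW}, and their geometry for MKdV travelling waves is described in \cite{AnM}. A nonlocal loop soliton equation appears in \cite{AM2}, and loop solutions of a nonlocal short pulse equation in \cite{SL}.

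In this paper the folding map is determined by the solution. Our results are the following.
\begin{itemize}
\item For all nine reductions, the folded graph of every smooth solution solves an integrable shifted nonlocal evolution equation (Theorem \ref{eqthm}).
\item For real $N$-solitons there are separate thresholds for folds and for loops. They hold at all times and are sharp for every $N$ (Theorems \ref{main} and \ref{sharp}).
\item A second folding map gives exactly $N$ folds at all times (Theorem \ref{count}).
\end{itemize}
Our tools are known: the substitution of \cite{KR,LHJ}, the solution of the finite Toda lattice \cite{Mo}, and Sym's formula \cite{Sym}. To our knowledge, the thresholds and the count are new.

Section 2 constructs the folding map. Sections 3 and 4 treat one-soliton and $N$-soliton solutions. Section 5 deals with the second folding map, and Section 6 contains concluding remarks.

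\section{Dynamical folding construction}

We write $\xi$ for the space variable of (\ref{NLS}) and (\ref{MKdV}), and $x=X(\xi,t)$ for the folded one. The \emph{profile} at time $t$ is the curve $\xi\mapsto(X,q)$.

\medskip\noindent\textbf{Definition.} A \emph{fold} is a maximal $\xi$-interval on which $X_\xi<0$. A \emph{loop} is a pair $\xi_1<\xi_2$ that gives the same point of the profile. For real $q$, a \emph{crest} is a local maximum of $q(\cdot,t)$, and it is \emph{overturned} if it lies in a fold. A \emph{branch} is an open set of the $(\xi,t)$-plane on which $X_\xi\ne0$ and $\Phi=(X,t)$ is injective. Its image under $R$ is the \emph{mirror branch}.
\medskip

For a prescribed map $X(\xi)$, the folded NLS field obeys $au_t=\frac12X_\xi^2u_{xx}+\frac12X_{\xi\xi}u_x-u^2v$. The coefficients depend on $\xi$, so overlapping branches obey different equations in general. We avoid this by letting $X_\xi$ depend on the fields.

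Both systems have the conservation law $(qr)_t=J_\xi$, where respectively
\[
J=\frac{rq_\xi-qr_\xi}{2a},\qquad
J=\frac{q_\xi r_\xi-rq_{\xi\xi}-qr_{\xi\xi}+3q^2r^2}{4a}.
\]
For $\lambda\in\mathbb R$ we can therefore define a real function $X$ by
\begin{equation}\label{law}
dX=\big(1+\lambda\re(qr)\big)\,d\xi+\lambda\re J\,dt .
\end{equation}
If $\varepsilon_1=-1$ we require $X(x_*,t_*)=x_*$. Otherwise the constant is free. The real parts are needed because $qr$ is complex in general.

The Lax pair is $\Psi_\xi=\mathcal A\Psi$, $a\Psi_t=\mathcal B\Psi$. Here $\mathcal A=\zeta\sigma_3+Q$, $Q=\left(\begin{smallmatrix}0&q\\ r&0\end{smallmatrix}\right)$, the $\sigma_j$ are the Pauli matrices, and
\begin{equation}\label{lax}
\begin{aligned}
\mathcal B_{\rm NLS}&=\zeta^2\sigma_3+\zeta Q+\tfrac12\sigma_3(Q_\xi-Q^2),\\
\mathcal B_{\rm MKdV}&=-\zeta\mathcal B_{\rm NLS}-\tfrac14\big(Q_{\xi\xi}-2Q^3+[Q,Q_\xi]\big).
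\end{aligned}
\end{equation}
For functions $u,v$ of $(x,t)$ put
\[
\rho=1+\lambda\re(uv),\qquad D=\rho\,\partial_x,\qquad T=\partial_t+\lambda(\re\hat J)\,\partial_x ,
\]
where a hat denotes the substitution $(q,r,\partial_\xi)\to(u,v,D)$.

\begin{thm}\label{eqthm}
Let $q$ be a smooth solution of any of the nine shifted nonlocal equations on an $R$-invariant strip $\mathbb R\times\mathcal T$ with $t_*\in\mathcal T$, and let $X$ be given by (\ref{law}). Then $\Phi$ commutes with $R$. On every branch, $u=q\circ\Phi^{-1}$ solves, respectively,
\begin{equation}\label{folded}
aTu=\tfrac12D^2u-u^2v,\qquad\qquad aTu=-\tfrac14D^3u+\tfrac32uv\,Du,
\end{equation}
where $v=ku^\star$ is evaluated on the mirror branch. Where $\rho\neq0$, these equations have the Lax pair $D\Psi=\hat{\mathcal A}\Psi$, $aT\Psi=\hat{\mathcal B}\Psi$.
\end{thm}

\begin{proof}
We have $q^\star=r/k$, $r^\star=kq$ and $(f_\xi)^\star=\varepsilon_1(f^\star)_\xi$. Hence $(qr)^\star=qr$. Also $J^\star=-\varepsilon_1(a/\mathcal Ca)J$ for NLS and $J^\star=(a/\mathcal Ca)J$ for MKdV. By i) and ii), both equal $\varepsilon_1\varepsilon_2J$. So the pullback of $dX$ by $R$ is $\varepsilon_1dX$. The identity $X\circ R-x_*=\varepsilon_1(X-x_*)$ holds at the fixed point $(x_*,t_*)$, hence everywhere. Thus $\Phi\circ R=R\circ\Phi$, and $v=r\circ\Phi^{-1}$ equals $ku^\star$.

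By the chain rule, $\Phi$ carries $\partial_\xi$ to $D$ and $\partial_t$ to $T$. This gives (\ref{folded}) and the companion equation for $v$.

For any solution of this pair of equations, the computation that proves $(qr)_t=J_\xi$ gives $T(uv)=D\hat J$. Therefore $[T,D]=(T\rho-\lambda D\re\hat J)\partial_x=0$. Since $D$ and $T$ commute, the zero curvature computation for (\ref{lax}) applies with these operators.
\end{proof}

For real fields and real $a$ we have $\rho=1+\lambda uv$, and (\ref{folded}) reads
\begin{align}
au_t&=\tfrac12\rho^2u_{xx}+\lambda\rho\,uu_xv_x-u^2v,\label{fNLS}\\
au_t&=-\tfrac14(\rho^3u_{xx})_x-\tfrac34\lambda\rho^2u_x^2v_x+\tfrac34(1+\rho)uvu_x.\label{fMKdV}
\end{align}
The original equations are the case $\lambda=0$. Without the reduction, (\ref{fNLS}) is a one-dimensional reduction of the system in \cite{LHJ}.

The next computation shows that there is no other choice of $X_\xi$ as a function of $q$ and $r$, up to constants.

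\begin{pro}\label{unique}
Let $f$ be a smooth real function of $(q,r)\in\mathbb C^2$. Suppose that $f_t$, computed from (\ref{NLS}) or from (\ref{MKdV}), is the total $\xi$-derivative of a function of the fields and their derivatives. Then $f=c_0+\re(c_1qr)$ with constants $c_0,c_1$.
\end{pro}

\begin{proof}
Put $y=(q,r,\bar q,\bar r)$ and $w=qr/a$. Subscripts on $f$ denote derivatives in $y$, primes denote $\xi$-derivatives, and $\equiv$ means equality modulo total derivatives. A total derivative that involves only $y$ and $y'$ is linear and homogeneous in $y'$.

For NLS, $y_{i,t}=\alpha_iy_i''+g_iy_i$, with $\alpha=\frac12(a^{-1},-a^{-1},\bar a^{-1},-\bar a^{-1})$ and $g=(-w,w,-\bar w,\bar w)$. So $f_t\equiv-\sum\alpha_if_{ij}y_i'y_j'+\sum g_iy_if_i$, and we obtain
\[
(\alpha_i+\alpha_j)f_{ij}=0,\qquad \textstyle\sum g_iy_if_i=0 .
\]
Among any three indices, two have $\alpha_i+\alpha_j\ne0$. Hence $f$ is a polynomial of degree at most two. The operator $\sum g_iy_i\partial_i$ multiplies $q^{n_1}r^{n_2}\bar q^{n_3}\bar r^{n_4}$ by $(n_2-n_1)w+(n_4-n_3)\bar w$, and preserves both differences. So only the monomials $1$, $qr$, $\bar q\bar r$ can occur.

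For MKdV, the terms of $f_t$ with one derivative and those with three derivatives are separately total derivatives. The first condition says that the form $w\,\partial f+\bar w\,\bar\partial f$ on $\mathbb C^2$ is closed. The $(1,1)$ part of its differential is $(w-\bar w)\bar\partial\partial f$, so $f=\re h$ with $h$ holomorphic. The $(2,0)$ part gives $qh_q=rh_r$. Finally $\sum h_iy_i'''\equiv\frac12\sum h_{ijl}y_i'y_j'y_l'$, so the second condition forces $h_{ijl}=0$. Hence $h$ is affine in $qr$.
\end{proof}

\section{Folds and loops from one-soliton solutions}

Except in Example 2, we now take $a$ real, $k<0$ and $\lambda>0$. Rescaling $q$ and $r$ without changing $qr$, we may assume $k=-1$. Choose real numbers
\[
p_1<\dots<p_N<0<p_{N+1}<\dots<p_{2N},
\]
and put
\[
\phi_j=p_j(\xi-x_*)+\omega(p_j)(t-t_*)+\delta_j,
\]
where $\omega(p)=p^2/(2a)$ for NLS and $\omega(p)=-p^3/(4a)$ for MKdV. We use two families.

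\noindent\textbf{I.} Space-time reversal NLS or MKdV: all $\delta_j=0$.

\noindent\textbf{II.} Time reversal NLS: $p_{j'}=-p_j$ and $\delta_{j'}=-\delta_j\in\mathbb R$, where $j'=2N+1-j$.

\noindent The solutions below are real, so they solve both the real and the complex reductions. This covers six of the nine equations.

For $N=1$ put $\kappa=(p_2-p_1)/2$ and $z=(\phi_2-\phi_1)/2$. The one-soliton of \cite{GP}, with wave numbers $k_1=p_2$ and $k_2=-p_1$, and its folding map are
\begin{equation}\label{one}
q=\kappa e^{(\phi_1+\phi_2)/2}\sech z,\qquad qr=-\kappa^2\sech^2z,\qquad X=\xi-\lambda\kappa\tanh z .
\end{equation}

\begin{pro}\label{onepro}
At every time, the profile (\ref{one}) has one fold if $\lambda\kappa^2>1$, and none otherwise. It has exactly one loop if $-\lambda p_1p_2>1$, and none otherwise. The loop is a transversal crossing.
\end{pro}

\begin{proof}
Put $\mu=\lambda\kappa^2$. The first claim follows from $X_\xi=1-\mu\sech^2z$.

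Let $\gamma=(p_1+p_2)/(p_2-p_1)\in(-1,1)$ and $g=(\log q)_z=\gamma-\tanh z$. Then
\[
X_\xi=\mu\,(g^2-2\gamma g-W_0),\qquad W_0=1-\gamma^2-\frac1\mu=\frac{-\lambda p_1p_2-1}{\mu}.
\]
Write $\langle\cdot\rangle$ for the mean over $[z_1,z_2]$. This interval gives a loop exactly when $\langle g\rangle=0$ and $\langle g^2\rangle=W_0$.

The function $\log q$ is strictly concave and tends to $-\infty$ at both ends. So the intervals with $\langle g\rangle=0$ are parametrized by the depth of their endpoints below the maximum of $\log q$. Let a dot denote the derivative with respect to this depth. Put $g_i=g(z_i)$, so that $g_1>0>g_2$, and put $W=\langle g^2\rangle$. From $\langle(g_1-g)(g-g_2)\rangle>0$ we get $W<-g_1g_2$. Since $\dot z_i=-1/g_i$,
\[
(z_2-z_1)\,\dot W=(g_1-g_2)\Big(1+\frac{W}{g_1g_2}\Big)>0 .
\]
Also $W=1-\gamma^2-\langle\sech^2z\rangle$, so $W$ increases from $0$ to $1-\gamma^2$. It therefore takes the value $W_0$ once if $W_0>0$, and never otherwise.

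At the crossing, the determinant of the two vectors $(X_\xi,g)$ is $\mu(g_1-g_2)(g_1g_2+W_0)\neq0$. So the crossing is transversal.
\end{proof}

\noindent\textbf{Example 1.} Example 2 of \cite{P}, with $\delta_1=1$ there, has $q=\frac12e^{t+1}\sech\xi$, $a=\frac12$, $k=-4$ and $t_0=-2$. Then $qr=-\sech^2\xi$ and $J=0$. For $\lambda=3$, (\ref{law}) gives $X=2+\xi-3\tanh\xi$, which is the map prescribed in \cite{P}. That folded surface is thus an exact solution of (\ref{fNLS}).

The soliton of Example 3 of \cite{P} has $p_1=-2$ and $p_2=1$. Under (\ref{law}) it has a fold for $\lambda>\frac49$, but a loop only for $\lambda>\frac12$. So a sign change of $X_\xi$ need not produce a loop.

\medskip\noindent\textbf{Example 2.} The periodic MKdV solution in Example 4 of \cite{P} has $a=2i$ and
\[
qr=\frac{Ge^{i\theta}}{4(1+Ge^{i\theta})^2},\qquad G=8e^{t/256},\qquad \theta=\frac{\xi-1}{2}.
\]
It is smooth for $G>1$. There $\re(qr)\geq-G/(4(G-1)^2)$, with equality at $\theta=\pi$. So its profile under (\ref{law}) is folded exactly when $\lambda G>4(G-1)^2$.

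\section{Folds and loops from $N$-soliton solutions}

For $I\subseteq\{1,\dots,2N\}$ let $C_I=\prod_{j\in I,\,l\notin I}|p_j-p_l|^{-1}$. Define
\begin{equation}\label{tau}
\tau_n=\sum_{|I|=n}C_I\exp\Big(\tfrac12\sum_{j\in I}\phi_j-\tfrac12\sum_{j\notin I}\phi_j\Big)>0,
\end{equation}
\begin{equation}\label{Nsol}
q=\frac{\tau_{N+1}}{\tau_N},\qquad r=-\frac{\tau_{N-1}}{\tau_N},\qquad X=\xi-\lambda\,\partial_\xi\log\tau_N .
\end{equation}
For $N=1$ this is (\ref{one}). As $\xi\to\pm\infty$, one term dominates each $\tau_n$. Since $p_N<0<p_{N+1}$, both $q$ and $r$ decay exponentially. The function $X-\xi$ is bounded.

The link between such solutions and the Toda lattice is classical \cite{Mo,BK}. We include its derivation because the criteria depend on it.

\begin{pro}\label{solpro}
In families I and II, (\ref{Nsol}) is a smooth solution of the corresponding shifted nonlocal equation on $\mathbb R^2$, and $X$ is its folding map (\ref{law}).
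\end{pro}

\begin{proof}
Give the point $p_j$ the weight $e^{\phi_j}/\prod_{l\ne j}|p_j-p_l|$. By the Cauchy--Binet formula, the $n\times n$ Hankel determinant of the moments is $e^{\frac12\sum\phi_j}\tau_n$. So the monic orthogonal polynomials $\pi_n(p)$, $0\le n<2N$, have squared norms $h_n=\tau_{n+1}/\tau_n$. They satisfy \cite{Sz}
\[
p\,\pi_n=\pi_{n+1}+b_n\pi_n+A_n\pi_{n-1},\qquad A_n=h_n/h_{n-1},\qquad A_0=A_{2N}=0,
\]
where $\pi_{2N}=\prod_j(p-p_j)$. The symmetric tridiagonal matrix $L$ with entries $L_{nn}=b_n$ and $L_{n-1,n}=\sqrt{A_n}$, indexed from $0$ to $2N-1$, has eigenvalues $p_1,\dots,p_{2N}$.

Differentiating the orthogonality relations gives
\begin{equation}\label{toda}
\begin{gathered}
\partial_\xi\pi_n=-A_n\pi_{n-1},\qquad \partial_\xi\log h_n=b_n,\\
\partial_t\log h_n=\omega(L)_{nn},\qquad \partial_\xi b_n=A_{n+1}-A_n .
\end{gathered}
\end{equation}
The last relation follows from the first, since $\pi_n=p^n-(b_0+\dots+b_{n-1})p^{n-1}+\cdots$. Now $q=h_N$ and $r=-1/h_{N-1}$, so
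\begin{equation}\label{dict}
q_\xi=b_Nq,\qquad -qr=A_N=\partial_\xi^2\log\tau_N,\qquad X_\xi=1-\lambda A_N .
\end{equation}
Using (\ref{toda}) we find
\begin{align*}
(L^2)_{NN}&=b_N^2+A_N+A_{N+1}=(q_{\xi\xi}+2A_Nq)/q,\\
(L^3)_{NN}&=b_N^3+A_{N+1}(2b_N+b_{N+1})+A_N(2b_N+b_{N-1})=(q_{\xi\xi\xi}+6A_Nq_\xi)/q .
\end{align*}
These give the first equations of (\ref{NLS}) and (\ref{MKdV}), for arbitrary $\delta_j$.

Replacing $I$ by its complement shows that $\phi\to-\phi$ exchanges $\tau_n$ and $\tau_{2N-n}$. Hence it exchanges $q$ and $-r$. It also reverses $\partial_\xi$ and $\partial_t$, so the second equations follow.

In family I, $\phi_j\circ R=-\phi_j$. In family II, $\phi_j\circ R=-\phi_{j'}$, and $C_I$ is invariant under $j\to j'$. In both cases $\tau_n\circ R=\tau_{2N-n}$, so $r=-q\circ R$. In family I this also gives $X(x_*,t_*)=x_*$.

Finally, $X_t-\lambda J$ has zero $\xi$-derivative and tends to $0$ as $\xi\to\infty$. So it vanishes.
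\end{proof}

By Theorem \ref{eqthm}, the surface $(X,t,q)$ is an explicit solution of (\ref{fNLS}) or (\ref{fMKdV}). Let
\[
M_A=\frac{p_{2N}-p_1}{2},\qquad M_G=\sqrt{-p_1p_{2N}},\qquad m=\min_j|p_j| .
\]
Thus $M_A$ and $M_G$ are the arithmetic and geometric means of the extreme wave numbers $|p_1|$ and $p_{2N}$.

\begin{thm}\label{main}
For every $N$, the profile (\ref{Nsol}) has the following properties.

\noindent (a) If $\lambda M_A^2\le1$, it has no fold at any time. If $\lambda M_A^2<1$, then $u$ is a smooth single-valued solution on $\mathbb R^2$.

\noindent (b) If $\lambda M_G^2\le1$, it has no loop at any time.

\noindent (c) If $\lambda m^2>1$, then at every time every crest is overturned and there is at least one loop.
\end{thm}

\begin{proof}
The matrix $(p_{2N}-L)(L-p_1)$ is positive semidefinite. Its $(N,N)$ entry gives
\begin{equation}\label{key}
A_N\le A_N+A_{N+1}\le(p_{2N}-b_N)(b_N-p_1).
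\end{equation}

(a) The right side of (\ref{key}) is at most $M_A^2$, so $X_\xi\geq1-\lambda M_A^2$. If this bound is positive, $\Phi$ is a diffeomorphism of $\mathbb R^2$.

(b) Suppose $\xi_1<\xi_2$ is a loop, and take means over $[\xi_1,\xi_2]$. By (\ref{dict}), $\langle b_N\rangle=0$ and $\lambda\langle A_N\rangle=1$. Averaging (\ref{key}) gives $1/\lambda\le M_G^2-\langle b_N^2\rangle$. The function $b_N$ is analytic and not identically zero, so $\lambda M_G^2>1$.

(c) At a crest, $b_N=0$ and $\partial_\xi b_N\le0$, so $A_{N+1}\le A_N$. Choose a vector $\psi\neq0$ supported on the indices $0,\dots,N$, with $(L\psi)_n=0$ for $n<N$. This is possible because there are $N$ conditions on $N+1$ unknowns. Since $b_N=0$,
\[
m^2\|\psi\|^2\le\|L\psi\|^2=A_N\psi_{N-1}^2+A_{N+1}\psi_N^2\le A_N\|\psi\|^2 .
\]
So $X_\xi\le1-\lambda m^2<0$ at every crest.

To find a loop, let $\xi_0$ be a global maximum of $q$. Let $(\xi_-,\xi_+)$ be the component of $\{q>\epsilon\}$ that contains $\xi_0$. Its length tends to infinity as $\epsilon\to0$, and $X-\xi$ is bounded. So we can fix $\epsilon$ with $X(\xi_+)>X(\xi_-)$. On the rectangle $[\xi_-,\xi_0]\times[\xi_0,\xi_+]$ consider the continuous vector field
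\[
\Big(q(\xi_2)-q(\xi_1),\ \frac{X(\xi_2)-X(\xi_1)}{\xi_2-\xi_1}\Big).
\]
It points straight down at the corner $(\xi_0,\xi_0)$ and straight up at the corner $(\xi_-,\xi_+)$. Its first component is nonnegative on one boundary path between these corners and nonpositive on the other. Hence it either vanishes on the boundary or has winding number $\pm1$. In both cases it has a zero. This zero is not $(\xi_0,\xi_0)$, so it is a loop.
\end{proof}

To show sharpness we isolate one soliton by the usual dominant-exponential argument, as in \cite{BK}.

\begin{Le}\label{sep}
Fix $i\le N<j$. Consider a sequence of points $(\xi_0,t)$ and constants $\delta$ for which $\phi_i=\phi_j$. Suppose that $\phi_l-\phi_i\to+\infty$ for $l$ in a set $I$ of $N-1$ indices, and $\phi_l-\phi_i\to-\infty$ for the remaining $N-1$ indices $l\neq i,j$. Then, up to a horizontal translation and a vertical scaling, the profile converges to the profile (\ref{one}) with parameters $p_i,p_j$. The convergence is in $C^1$ on bounded intervals of $\xi-\xi_0$.
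\end{Le}

\begin{proof}
In (\ref{tau}), the term $I\cup\{i,j\}$ dominates $\tau_{N+1}$. The terms $I\cup\{i\}$ and $I\cup\{j\}$ dominate $\tau_N$. Therefore
\[
\tau_{N+1}=c_1Ee^{(\phi_i+\phi_j)/2}(1+o(1)),\qquad
\tau_N=c_2E\cosh\big(\tfrac12(\phi_j-\phi_i)+c_3\big)(1+o(1)).
\]
Here the $c_n$ are constants and $E$ is the exponential of an affine function of $\xi$. The errors remain $o(1)$ after differentiation in $\xi$. Now substitute in (\ref{Nsol}).
\end{proof}

\begin{thm}\label{sharp}
The thresholds of Theorem \ref{main} are sharp for every $N$, in the following sense.

\noindent (i) Take the MKdV solution of family I, with $N=1$ or $p_N<-(p_1+p_{2N})<p_{N+1}$. It has a fold at some time if and only if $\lambda M_A^2>1$. It has a loop at some time if and only if $\lambda M_G^2>1$.

\noindent (ii) Fix any $p_j$ in family II, so that $M_A=M_G=p_{2N}$. Some choice of the $\delta_j$ gives a fold, or equivalently a loop, if and only if $\lambda p_{2N}^2>1$. If $\lambda m^2<1$, some choice gives a crest that is not overturned.

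\noindent (iii) The NLS solution of family I has a fold for all large $|t|$ if $\lambda(p_{i+N}-p_i)^2>4$ for some $i$. It has a loop for all large $|t|$ if $-\lambda p_ip_{i+N}>1$ for some $i$. In particular, no better bounds in terms of $p_1$ and $p_{2N}$ hold in (a) and (b).
\end{thm}

\begin{proof}
The necessity statements are (a) and (b). A point with $X_\xi<0$, a transversal crossing, and a strict crest with $X_\xi>0$ all persist under small $C^1$ perturbations. By Proposition \ref{onepro}, it is enough to apply Lemma \ref{sep} to a suitable pair.

(i) On the line $\phi_1=\phi_{2N}$ we have
\[
\phi_l-\phi_1=-\frac{t-t_*}{4a}\,(p_l-p_1)(p_l-p_{2N})(p_l+p_1+p_{2N}).
\]
This has one sign for $2\le l\le N$ and the opposite sign for $N<l<2N$. Let $|t|\to\infty$.

(ii) Take $(\xi_0,t)=(x_*,t_*)$ and $\delta_i=\delta_{i'}=0$. For the other $l\le N$, let $\delta_l=-\delta_{l'}\to\infty$. The choice $i=1$ gives the first claim. For $i=N$, the limiting crest has $X_\xi=1-\lambda m^2>0$.

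(iii) On the line $\phi_i=\phi_{i+N}$ we have $\phi_l-\phi_i=\frac{t-t_*}{2a}(p_l-p_i)(p_l-p_{i+N})$. This takes each sign for $N-1$ values of $l$. Let $|t|\to\infty$. For the last claim take $i=1$ and $p_{N+1}$ close to $p_{2N}$.
\end{proof}

\section{Folded profiles with exactly $N$ folds}

Theorem \ref{main} does not determine the number of folds during a collision. We now fold the same solitons by a map for which this number is conserved. By Proposition \ref{unique}, its derivative cannot be a universal function of $q$ and $r$. We build it from the eigenfunctions.

Let $\tilde\pi_n$ be the polynomial $\pi_n$ with $\phi$ replaced by $-\phi$. Put
\begin{equation}\label{Psi}
\Psi=Pe^{\chi\sigma_3},\qquad
P=\begin{pmatrix}\pi_N(2\zeta)&-q\,\tilde\pi_{N-1}(2\zeta)\\ r\,\pi_{N-1}(2\zeta)&\tilde\pi_N(2\zeta)\end{pmatrix},
\end{equation}
where $\chi=\zeta(\xi-x_*)+\frac12\omega(2\zeta)(t-t_*)$.

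\begin{Le}\label{eig}
The matrix $\Psi$ solves the Lax pair (\ref{lax}), and $\det\Psi=\prod_j(2\zeta-p_j)$.
\end{Le}

\begin{proof}
By (\ref{toda}) and the three-term recurrence,
\[
\partial_\xi\pi_N=q\,(r\pi_{N-1}),\qquad \partial_\xi(r\pi_{N-1})=r\pi_N-2\zeta\,r\pi_{N-1}.
\]
This is the $\xi$-equation for the first column. The substitution $\phi\to-\phi$ gives the second column.

By Heine's formula \cite{Sz}, $\pi_n(p)$ is the average of $\prod_{j\in I}(p-p_j)$ over $|I|=n$, weighted by the terms of $\tau_n$. So, as $\xi\to+\infty$,
\begin{equation}\label{lim}
P\to\operatorname{diag}\Big(\prod_{j>N}(2\zeta-p_j),\ \prod_{j\le N}(2\zeta-p_j)\Big),\qquad P_t\to0 .
\end{equation}
As $\xi\to-\infty$, the two diagonal entries are exchanged. Since $\operatorname{tr}\mathcal A=0$, (\ref{lim}) gives the determinant.

By the zero curvature equation, $a\Psi_t-\mathcal B\Psi$ solves the $\xi$-equation. For imaginary $\zeta$ it therefore equals $\Psi K(t,\zeta)$. Letting $\xi\to+\infty$ gives $K=0$. Analyticity in $\zeta$ completes the proof.
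\end{proof}

Following Sym \cite{Sym}, let $\Gamma$ be the traceless part of $\Psi^{-1}\Psi_\zeta$ at $\zeta=0$, and write
\[
\Gamma=\begin{pmatrix}Y-x_*&U\\ V&x_*-Y\end{pmatrix}.
\]
The new profile is $\xi\mapsto(Y,U)$, and folds, loops and branches now refer to it. By (\ref{Psi}), $Y-\xi$ is bounded. For $N=1$ one finds $U=2q/(p_1p_2)$, and $Y$ is the map (\ref{one}) with $\lambda=-2/(p_1p_2)$. So this is a second extension of the profile of Section 3 to arbitrary $N$.

\begin{thm}\label{count}
Take any solution of family I or II.

\noindent (a) On every branch, as a function of $x=Y$ and $t$, $U$ solves the shifted nonlocal WKI equation
\begin{equation}\label{WKIeq}
aU_t=\tfrac12(sU_x)_x\quad\text{(NLS)},\qquad aU_t=-\tfrac14(s^3U_{xx})_x\quad\text{(MKdV)}.
\end{equation}
Here $V=U\circ R$ is evaluated on the mirror branch, and $s=\pm(1+U_xV_x)^{-1/2}$ has the sign of $Y_\xi$.

\noindent (b) At every time the profile is a regular curve with exactly $N$ folds. The $2N$ zeros of $Y_\xi$ are simple, and each fold contains exactly one critical point of $U$.

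\noindent (c) At every time the profile has at least $N$ loops.
\end{thm}

\begin{proof}
(a) Put $\Sigma=\Psi^{-1}\sigma_3\Psi$ at $\zeta=0$. The trace of $\Psi^{-1}\Psi_\zeta$ is constant, so $\Gamma_\xi=\Sigma$ and $a\Gamma_t=\Psi^{-1}\mathcal B_\zeta\Psi$. We also have
\[
\Sigma_\xi=2\Psi^{-1}\sigma_3Q\Psi,\qquad \Sigma_{\xi\xi}=2\Psi^{-1}\sigma_3Q_\xi\Psi+4qr\Sigma .
\]
Hence $a\Gamma_t=\frac12\Sigma\Sigma_\xi$ for NLS, and $a\Gamma_t=-\frac14\Sigma_{\xi\xi}+\frac32qr\Sigma$ for MKdV.

On a branch, $\Sigma=s\left(\begin{smallmatrix}1&U_x\\ V_x&-1\end{smallmatrix}\right)$ with $s=Y_\xi$. The identity $\Sigma^2=1$ gives $s^2(1+U_xV_x)=1$. The time derivative of $U$ at fixed $x$ is $(\Gamma_t)_{12}-U_x(\Gamma_t)_{11}$, and multiples of $\Sigma$ do not contribute to it. Using $\partial_\xi=s\partial_x$, we compute
\begin{align*}
(\Sigma\Sigma_\xi)_{12}-U_x(\Sigma\Sigma_\xi)_{11}&=s^3\big[U_{xx}-\tfrac12U_x(U_xV_{xx}-V_xU_{xx})\big]=(sU_x)_x,\\
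(\Sigma_{\xi\xi})_{12}-U_x(\Sigma_{\xi\xi})_{11}&=s^{-1}\partial_\xi(s^3U_{xx})=(s^3U_{xx})_x .
\end{align*}
This gives (\ref{WKIeq}).

It remains to check the reduction. In family I, $R$ exchanges $\pi_n$ and $\tilde\pi_n$. So $\Psi\circ R=\sigma_1\Psi\sigma_1$ and $\Gamma\circ R=\sigma_1\Gamma\sigma_1$. In family II, $R$ exchanges $\pi_n(p)$ and $(-1)^n\tilde\pi_n(-p)$. So $\Psi(\zeta)\circ R=(-1)^N\sigma_2\Psi(-\zeta)\sigma_2$ and $\Gamma\circ R=-\sigma_2\Gamma\sigma_2$. In both cases $(Y,t)$ commutes with $R$, and $V=U\circ R$.

(b) Fix $t$. Write the columns of the real invertible matrix $\Psi|_{\zeta=0}$ as $\ell_j(\cos\theta_j,\sin\theta_j)^{\mathsf T}$, with $\ell_j>0$. Since $q>0>r$,
\[
\partial_\xi\theta_j=r\cos^2\theta_j-q\sin^2\theta_j<0 .
\]
By (\ref{lim}), at both ends the first column is horizontal and the second is vertical. So the total decrease of $\theta_1$ is $\pi$ times the number of values of $\xi$ at which $\pi_N(0)=0$.

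The zeros of the polynomial $\pi_N$ are real and simple, and those of $\pi_{N-1}$ interlace them \cite{Sz}. By (\ref{toda}), a zero $p$ moves with velocity $A_N\pi_{N-1}(p)/\pi_N'(p)>0$. As $\xi$ runs over $\mathbb R$, the zeros move from $p_1,\dots,p_N<0$ to $p_{N+1},\dots,p_{2N}>0$. Each of them crosses $0$ exactly once, so $\theta_1$ decreases by $N\pi$. The difference $\theta_2-\theta_1$ is never a multiple of $\pi$, and at both ends it is an odd multiple of $\pi/2$. So $\theta_2$ also decreases by $N\pi$.

The first row of $\Sigma$ gives
\begin{equation}\label{tangent}
Y_\xi=\frac{\sin(\theta_1+\theta_2)}{\sin(\theta_2-\theta_1)},\qquad
U_\xi=\frac{\ell_2}{\ell_1}\,\frac{\sin2\theta_2}{\sin(\theta_2-\theta_1)} .
\end{equation}
The angle $\theta_1+\theta_2$ has negative derivative and decreases by $2N\pi$ from an odd multiple of $\pi/2$. Hence $Y_\xi$ has exactly $2N$ zeros, all simple. Since $Y_\xi\to1$ at both ends, there are exactly $N$ folds.

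Likewise $U_\xi$ has exactly $2N-1$ zeros, all simple. The $N$ zeros with $\sin\theta_2=0$ have $Y_\xi=-1$. They alternate with the $N-1$ zeros with $\cos\theta_2=0$, which have $Y_\xi=1$. So the tangent never vanishes, and each fold contains exactly one zero of $U_\xi$.

(c) We use the classical secant argument for turning numbers \cite{Wh}. By the last paragraph, the tangent crosses the negative horizontal axis exactly $N$ times. It does so always in the same direction, because $U_\xi$ changes sign once between two such crossings.

Let $\mathbf c=(Y,U)$. On the triangle $-\ell\le\xi_1\le\xi_2\le\ell$ consider the field
\[
\frac{\mathbf c(\xi_2)-\mathbf c(\xi_1)}{\xi_2-\xi_1},
\]
which equals the tangent on the diagonal. For large $\ell$, its first component is positive on the other two sides, because $Y-\xi$ is bounded and $Y_\xi\to1$. Its winding number along the boundary is therefore $\pm N$.

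The zeros of this field are loops. If there are infinitely many, we are done. Otherwise each is an isolated intersection of two regular arcs. Locally the two arcs are graphs over a common line. So the index of the zero is, up to sign, that of an isolated zero of a function of one variable, namely $0$ or $\pm1$. Hence there are at least $N$ loops.
\end{proof}

\section{Conclusion}

When the folding map is generated by the density $\re(qr)$, the folded graph of any smooth solution of the nine shifted nonlocal equations solves one of the integrable equations (\ref{folded}). This answers the question raised in \cite{P}, with a solution-dependent folding map in place of a prescribed one. The resulting equations have no explicit dependence on the branch. As usual for loop solitons, they hold away from the points where $X_\xi=0$, while the parametrization is smooth across these points.

For real $N$-solitons, the sufficient condition of \cite{P} is replaced by sharp thresholds that distinguish folds from loops and hold at all times. For the second folding map the number of folds is exactly $N$.

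The $N$-soliton theorems assume that $a$ is real, that $k<0$, and that the spectral parameters are real. For the three reductions that require imaginary $a$, we have only the results of Section 2 and Example 2. Sharp thresholds for complex spectral parameters remain open. So does the largest possible number of loops in Theorem \ref{count}.

\begin{thebibliography}{99}

\bibitem{AM1} M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. \textbf{110}, 064105, 2013.

\bibitem{AM2} M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear equations, Stud. Appl. Math. \textbf{139}, 7--59, 2017.

\bibitem{AM3} M. J. Ablowitz and Z. H. Musslimani, Integrable space-time shifted nonlocal nonlinear equations, Phys. Lett. A \textbf{409}, 127516, 2021.

\bibitem{GP} M. G\"urses and A. Pekcan, Soliton solutions of the shifted nonlocal NLS and MKdV equations, Phys. Lett. A \textbf{422}, 127793, 2022.

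\bibitem{TL} X. Y. Tang and S. Y. Lou, Folded solitary waves and foldons in $(2+1)$ dimensions, Commun. Theor. Phys. \textbf{40}, 62--66, 2003.

\bibitem{P} A. Pekcan, Loop-type geometric folding of exact solutions of shifted nonlocal NLS and MKdV equations, arXiv:2607.10870, 2026.

\bibitem{KR} J. G. Kingston and C. Rogers, Reciprocal B\"acklund transformations of conservation laws, Phys. Lett. A \textbf{92}, 261--264, 1982.

\bibitem{LHJ} S. Y. Lou, X. Z. Hao, and M. Jia, Deformation conjecture: deforming lower dimensional integrable systems to higher dimensional ones by using conservation laws, arXiv:2211.06844, 2022.

\bibitem{CZ} M. Casati and D. Zhang, Multidimensional integrable deformations of integrable PDEs, arXiv:2305.08449, 2023.

\bibitem{CD} J. Cardy and B. Doyon, $T\bar T$ deformations and the width of fundamental particles, arXiv:2010.15733, 2020.

\bibitem{CLZ} K. Chen, S. Liu, and D. J. Zhang, Covariant hodograph transformations between nonlocal short pulse models and AKNS$(-1)$ system, arXiv:1712.08390, 2017.

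\bibitem{WKI} M. Wadati, K. Konno, and Y. H. Ichikawa, New integrable nonlinear evolution equations, J. Phys. Soc. Jpn. \textbf{47}, 1698--1700, 1979.

\bibitem{KIW} K. Konno, Y. H. Ichikawa, and M. Wadati, A loop soliton propagating along a stretched rope, J. Phys. Soc. Jpn. \textbf{50}, 1025--1026, 1981.

\bibitem{AnM} S. C. Anco and J. Maan, Geometric curve flows in the plane and mKdV loop solutions, arXiv:2606.08823, 2026.

\bibitem{SL} J. Shan and M. Li, The dynamic of the positons for the reverse space-time nonlocal short pulse equation, arXiv:2405.18197, 2024.

\bibitem{Mo} J. Moser, Finitely many mass points on the line under the influence of an exponential potential -- an integrable system, Lecture Notes in Phys. \textbf{38}, 467--497, Springer, 1975.

\bibitem{Sym} A. Sym, Soliton surfaces and their applications, Lecture Notes in Phys. \textbf{239}, 154--231, Springer, 1985.

\bibitem{BK} G. Biondini and Y. Kodama, On a family of solutions of the Kadomtsev--Petviashvili equation which also satisfy the Toda lattice hierarchy, J. Phys. A \textbf{36}, 10519--10536, 2003.

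\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th Edition, American Mathematical Society, Providence, 1975.

\bibitem{Wh} H. Whitney, On regular closed curves in the plane, Compositio Math. \textbf{4}, 276--284, 1937.

\end{thebibliography}
\end{document}
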